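\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\anc}{\operatorname{anc}}
\newcommand{\inj}{\operatorname{inj}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\LARGE The influence of the seed in duplication-divergence random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} {\tt 05C80} (Primary), {\tt 60C05, 60J10} (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Random graph; duplication; seed graph; total variation; subgraph counts}}

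\begin{abstract}
\noindent
We consider a graph which grows from a finite seed by duplication. A new vertex picks a uniform parent, inherits each of its edges with probability $p\in(0,1)$, is joined to the parent with probability $q$, and receives on average $r$ further edges by mutation. We ask whether the seed still affects the unlabelled graph as its size tends to infinity. Without mutation, the answer is positive for all $p$ and $q$: any two non-isomorphic seeds of the same size, and even any two distributions on such seeds, stay at positive total variation distance. With mutation, the same holds for all but finitely many $r$. In addition, we characterize the pairs of seeds which can be told apart without error.
\end{abstract}

\section{Introduction}
Every model of a growing network needs an initial graph, called the seed. Usually, only one late and unlabelled snapshot of the network is observed, and one would like to know if the choice of the seed still matters. \cite{BMR} phrased this question in terms of the limiting total variation distance. Their work and that of \cite{CDKM} show that preferential attachment trees remember every seed. The same is true for uniform attachment trees \citep{BEMR} and for affine preferential attachment trees \citep{MM}. The extension from trees to growing graphs is posed as an open problem in \citet[Section~5]{MM}, and \citet[Section~4.3]{RB} ask for a natural large class of growing graphs in which the seed has an influence.

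Here, we treat this problem for duplication-divergence graphs; see \cite{Bhan}, \cite{Chung}, \cite{PSS}, \cite{Bebek}, \cite{Lambiotte} and, for recent work on degrees and local limits, \cite{Dey}. In these models, vertices are proteins and edges are interactions. A duplicated protein keeps a part of the interactions of its parent and may gain new ones by mutation. The seed is of practical interest in this setting: \cite{Horm} found by simulation that the fit of the model to protein interaction data depends strongly on it.

For the model without parent edges and without mutation, two features of the seed are known to persist. \cite{BJ} describe the infinite limit graph through graph folding, and the clique counts give convergent martingales whose means depend on the seed \citep{HP16}. Neither folding nor these means separate, for example, two trees of the same size.

We show that every feature of the seed persists (see Theorem~\ref{T1}). The result covers all parameters of the model without mutation, and all but finitely many mutation rates for each seed size. We also determine when two seeds lead to mutually singular laws (see Theorem~\ref{T2}). The proof of Theorem~\ref{T1}, given in Section~\ref{S3}, uses linear recursions for rooted subgraph counts. These counts can be dominated by recent duplications, so they have to be truncated before they reveal the seed. Section~\ref{S4} contains the short proof of Theorem~\ref{T2}.

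\section{Model and main results}
All graphs are finite and simple. We write $[n]=\{1,\dots,n\}$, $\cN(v)$ for the set of neighbors of $v$, and $\cN[v]=\cN(v)\cup\{v\}$.

\begin{definition}[Duplication-divergence graph]\label{def}
Let $p\in(0,1)$, $q\in[0,1]$, $k\geq1$ and $r\in[0,k]$. Let $G_k=S$ be a graph on $[k]$, the \emph{seed}. For $n\geq k$, we obtain $G_{n+1}$ from $G_n$ by choosing a \emph{parent} $u\in[n]$ uniformly and joining the new vertex $n+1$
\begin{itemize}
\item[--] to each neighbor of $u$ with probability $p$;
\item[--] to $u$ with probability $q$;
\item[--] to each vertex in $[n]$ with probability $r/n$ (\emph{mutation}).
\end{itemize}
All choices are independent, and parallel edges are merged. For a distribution $\mu$ on the isomorphism classes of graphs with $k$ vertices, let $P_n^\mu$ be the law of the isomorphism class of $G_n$ if the seed has law $\mu$. We set
\[
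d(\mu,\nu):=\lim_{n\to\infty}\|P_n^\mu-P_n^\nu\|_{TV},
\]
and write $d(S,T)$ for deterministic seeds.
\end{definition}

\begin{remark}
\begin{enumerate}
\item The isomorphism class of $G_n$ is a Markov chain. Hence, the total variation distance is non-increasing in $n$ and the limit exists.
\item For $q=r=0$, this is the partial duplication graph of \cite{Chung}, and for $q=1$, $r=0$ the copying model of \cite{Lambiotte}. For $q=0$ and $r>0$, it is the model of \cite{PSS} in the form used by \cite{Bebek}.
\end{enumerate}
\end{remark}

\begin{theorem}[The seed is not forgotten]\label{T1}
Let $p\in(0,1)$, $q\in[0,1]$ and $k\geq1$. There is a finite set $\mathcal R\subset(0,k]$ with the following property. For every $r\in[0,k]\setminus\mathcal R$, and in particular for $r=0$, there is $c>0$ such that
\[
d(\mu,\nu)\geq c\,\|\mu-\nu\|_{TV}
\]
for all distributions $\mu,\nu$ on the isomorphism classes of graphs with $k$ vertices. Thus, $d(S,T)>0$ for any two non-isomorphic seeds $S,T$ of size $k$.
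\end{theorem}

\begin{remark}[Interpretations]
\begin{enumerate}
\item Given one unlabelled snapshot, there is a test between $S$ and $T$ whose two error probabilities add up to at most $1-c$, however late the snapshot is taken.
\item Seeds of different sizes are covered as well. If $|S|<|T|=k$, let $\mu$ be the law of $G_k$ started from $S$. For $r=0$, this law is not a point mass if $S$ has an edge, because the number of edges of $G_k$ is then random. So, without mutation, $d$ is a metric on the isomorphism classes of graphs with at least one edge.
\item The set $\mathcal R$ consists of zeros of certain entire functions. We do not know whether it can always be taken to be empty.
\end{enumerate}
\end{remark}

\noindent
Next, we ask when the test can be made free of error. For distinct vertices $v,u$ of a graph, write $v\preceq u$ if
\[
\cN(v)\subset\cN(u)\ \ (q=0),\qquad \cN(v)\subset\cN[u]\ \ (0<q<1),\qquad \cN[v]\subset\cN[u]\ \ (q=1).
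\]
This means that $v$ could be a child of $u$ in the model without mutation. We then call $v$ \emph{removable}. A \emph{reduction} of a graph is obtained by deleting removable vertices, one at a time, until there are none.

\begin{theorem}[Singular seeds]\label{T2}
Let $S$ and $T$ be seeds of size $k$.
\begin{enumerate}
\item The reduction of a graph is unique up to isomorphism. If $r=0$, then $d(S,T)=1$ if and only if $S$ and $T$ have non-isomorphic reductions.
\item If $0<r<k$, then $d(S,T)<1$.
\end{enumerate}
\end{theorem}

\begin{remark}[Connection to previous work]\label{rem:prev}
The use of triangular recursions for decorated subgraph counts to separate seeds is due to \cite{CDKM}. Cancelling contributions which have the same law under both seeds is an idea found in \cite{BEMR} and \cite{MM}. For partial duplication graphs, recursions for stars, cliques and pairs of cliques were derived by \cite{HP16,HP19}; Lemma~\ref{L:rec} is their analogue for general rooted graphs. For $q=r=0$, Theorem~\ref{T2} is close to the results of \cite{BJ}, and uniqueness of reductions by folds is classical \citep{HN}.

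Two difficulties are specific to our setting. First, the natural growth exponent of the number of copies of a graph $F$ is $\sum_{x\in F}p^{\deg x}$, and this sum can increase when two vertices with many common neighbors are identified. The expected count is then governed by pairs of recent twins. We remove these pairs in Section~\ref{ss:trunc}. Second, this only works if all roots of $F$ have large degree, so we cannot use a smallest graph whose count differs between the seeds. In Section~\ref{ss:alg}, we show that the large graphs still carry all the information.
\end{remark}

\section{Proof of Theorem 1}\label{S3}
We construct linear functionals $M_\alpha$ of the law of the seed, and prove two facts about them. If $d(\mu,\nu)=0$, they must agree for $\mu$ and $\nu$, and for $r=0$ they separate distributions. Throughout, $\cF_n$ is generated by the labelled graphs and all random choices up to time $n$, and $C$ is a constant which may change from line to line.

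\subsection{Rooted subgraph counts}
For $m\geq k$, let $\anc_m(v)$ be the first vertex in $[m]$ among $v$, its parent, its grandparent, and so on. We apply $\anc_m$ to tuples coordinatewise.

A \emph{rooted graph} $F$ is a graph whose vertices are divided into \emph{roots} and \emph{satellites}, with no edge between two satellites. We set
\[
\ell(F):=\sum_{x\text{ satellite}}p^{\deg x},\qquad
\rho(F):=\sum_{x\text{ root}}p^{\deg x},\qquad
\lambda(F):=\ell(F)+\rho(F).
\]
Fix $m\geq k$ and give each root a \emph{color} in $[m]$. For $n\geq m$, let $N_F(n)$ be the number of injective homomorphisms $\varphi:F\to G_n$ such that $\anc_m(\varphi(i))$ is the color of $i$ for each root $i$.

Two distinct vertices $x,y$ are \emph{compatible} unless they are roots of different colors. In this case, $F/xy$ arises by identifying them and erasing loops and parallel edges. If one of them is a root, the merged vertex is a root of the same color. Put
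\[
\kappa_F(x,y):=\begin{cases}p^{\deg x},&y\notin\cN(x),\\ q\,p^{\deg x-1},&y\in\cN(x).\end{cases}
\]
For $A\subset\cN(x)$, let $F_{x,A}$ be $F$ without the edges between $x$ and $A$.

\begin{lemma}[Recursion]\label{L:rec}
With $r_n=r/n$, and $y$ ranging over the vertices compatible with $x$,
\begin{multline}\label{eq:rec}
\E[N_F(n+1)-N_F(n)\mid\cF_n]
=\frac1n\sum_{x\in F}\sum_{A\subset\cN(x)}r_n^{|A|}(1-r_n)^{\deg x-|A|}\\
\cdot\Big(p^{\deg x-|A|}N_{F_{x,A}}(n)+\sum_y\kappa_{F_{x,A}}(x,y)N_{F_{x,A}/xy}(n)\Big).
\end{multline}
\end{lemma}

\begin{proof}
A new embedding sends some $x$ to $n+1$ and restricts to an embedding $\varphi$ of $F-x$ in $G_n$. Given the parent $u$, the required edges appear with probability
\[
\prod_{z\in\cN(x)}\Big(r_n+(1-r_n)\big(p\1_{\{\varphi(z)\in\cN(u)\}}+q\1_{\{\varphi(z)=u\}}\big)\Big).
\]
Moreover, $\anc_m(n+1)=\anc_m(u)$. Expand the product, letting $A$ be the set of factors in which $r_n$ is chosen, and extend $\varphi$ by $x\mapsto u$. Parents outside the image of $\varphi$ give the first term, and $u=\varphi(y)$ gives the second.
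\end{proof}

By \eqref{eq:rec}, for given $G_m$, the expectation of $N_F(n)$ is a polynomial in $r$. We use this to define it for complex $r$. The graphs in \eqref{eq:rec} arise from $F$ by the following \emph{moves}:
\begin{itemize}
\item[(M1)] identify two roots of the same color;
\item[(M2)] identify a satellite with another vertex, or delete a satellite;
\item[(M3)] delete an edge.
\end{itemize}
A \emph{state} of $F$ is a pair $\zeta=(F',a)$, where $F'$ arises from $F$ by a sequence of moves, $a$ of which are of kind (M3). The state $(F,0)$ is denoted by $0$. The \emph{exponent} of $\zeta$ is $e_\zeta:=\lambda(F')-a$, and we write $\psi_\zeta(n):=n^{-a}\E[N_{F'}(n)\mid\cF_m]$.

\begin{lemma}[Growth of counts]\label{L:tri}
The following holds uniformly in $n\geq m\geq k$ and locally uniformly in $r\in\mathbb C$.
\begin{enumerate}
\item If a set $\mathcal Z$ of states is closed under moves, and $e_\zeta<e$ for all $\zeta\in\mathcal Z$, then
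\[
\sum_{\zeta\in\mathcal Z}|\psi_\zeta(n)|\leq C(n/m)^e\sum_{\zeta\in\mathcal Z}\psi_\zeta(m).
\]
\item If $e_\zeta<\lambda:=\lambda(F)$ for all $\zeta\neq0$, then $n^{-\lambda}\psi_0(n)$ converges as $n\to\infty$ for fixed $m$, and
\[
\psi_0(n)=(n/m)^{\lambda}\Big(\psi_0(m)+O\Big(\frac{\psi_0(m)}m+\sum_{\zeta\neq0}\psi_\zeta(m)\Big)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every move lowers the total number of vertices and edges. So there are finitely many states, and they are partially ordered by moves. Lemma~\ref{L:rec} gives
\[
\psi_\zeta(n+1)=\Big(1+\frac{e_\zeta}n+O(n^{-2})\Big)\psi_\zeta(n)+O\Big(\frac1n\sum_{\zeta'}|\psi_{\zeta'}(n)|\Big),
\]
where $\zeta'$ arises from $\zeta$ by at least one move. The product of the diagonal factors between times $i$ and $n$ is $O((n/i)^{e_\zeta})$. Since $\sum_{i=m}^n(n/i)^{e_\zeta}i^{-1}(i/m)^e\leq C(n/m)^e$, statement 1.\ follows by induction along the order. For 2., apply 1.\ to the non-zero states with some $e<\lambda$. As before, we get $|\psi_0(n)|\leq C(n/m)^\lambda\sum_\zeta\psi_\zeta(m)$. Hence, the increments of $(m/n)^\lambda\psi_0(n)$ are bounded by
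\[
Cn^{-2}\sum_\zeta\psi_\zeta(m)+Cn^{-1}(m/n)^{\lambda-e}\sum_{\zeta\neq0}\psi_\zeta(m),
\]
and it remains to sum over $n\geq m$.
\end{proof}

From now on, fix $1\leq j\leq k$, and choose $K_*\geq 2^j+2$ so large that
\begin{equation}\label{eq:K}
\eta:=2jp^{K_*}\leq\frac{p-p^2}4
\qquad\text{and}\qquad
2jp^{(K_*-h)^+}\leq p^j\big(h-\tfrac12\big)\quad\text{for }h=1,2,\dots
\end{equation}

\begin{lemma}[Exponents]\label{L:exp}
Let $F$ have at most $2j$ roots, each adjacent to at least $K_*$ satellites. Assume that each satellite has between $1$ and $j$ neighbors, all of different colors. Then a state reached by moves (M1) only has exponent at most $\ell(F)+\eta$. Every other state has exponent at most $\ell(F)-p^j/2$.
\end{lemma}

\begin{proof}
Let $(F',a)$ be reached using $h$ moves of kinds (M2) and (M3). Each satellite $y$ of $F'$ is a class of satellites of $F$, and we pick a representative, say of degree $b_y\leq j$. Let $a_y$ be the number of moves (M3) which deleted an edge at this class; then $\sum_ya_y\leq a$. Roots of different colors are never identified, so $\deg y\geq b_y$ if $a_y=0$. If $a_y\geq1$, then $1-a_y\leq p^j(1-a_y)$. In both cases,
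\[
p^{\deg y}-a_y\leq p^{b_y}-p^ja_y.
\]
Exactly $h-a$ satellites of $F$ are not representatives, and each contributes at least $p^j$ to $\ell(F)$. Therefore $\ell(F')-a\leq\ell(F)-p^jh$.

A move (M2) or (M3) lowers the number of satellites adjacent to a root by at most one, and (M1) does not lower it. So $\rho(F')\leq2jp^{(K_*-h)^+}$, and \eqref{eq:K} gives both claims.
\end{proof}

\subsection{Moments of degrees and codegrees}
A \emph{pattern} $\alpha$ with $j$ roots is a rooted graph with root set $[j]$ and no isolated satellites. It is given by the graph $H_\alpha$ induced on the roots and by the numbers $\alpha_B$ of satellites with neighborhood $B$, for $\emptyset\neq B\subset[j]$. We call these \emph{$B$-satellites}, and \emph{pendant} if $|B|=1$. The pattern is \emph{large} if each root is adjacent to more than $K_*$ satellites.

A \emph{tuple} always consists of distinct vertices. For a $j$-tuple $v$ in $G_n$, let $Y_B=Y_B(n,v)$ be the number of common neighbors of $(v_i)_{i\in B}$, and let $D_i:=Y_{\{i\}}$. Set
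\[
g_\alpha(n,v):=\1_{\{v_iv_{i'}\text{ is an edge for all edges }ii'\text{ of }H_\alpha\}}\prod_BY_B^{\alpha_B},
\qquad
R_\alpha(n,v):=\frac{\prod_B(Y_B+1)^{\alpha_B}}{\min_{B:\alpha_B>0}(Y_B+1)}.
\]
So $g_\alpha(n,v)$ counts the homomorphisms $\alpha\to G_n$ with $i\mapsto v_i$. We call $v$ \emph{separated} if the entries of $\anc_k(v)$ are distinct, and put
\[
U_\alpha(n):=n^{-\lambda(\alpha)}\sum_{v\text{ separated}}g_\alpha(n,v).
\]

\begin{proposition}[Moments]\label{P:mom}
Let $\alpha$ be a large pattern with $j$ roots.
\begin{enumerate}
\item Uniformly in $n\geq m\geq k$ and in tuples $v$ of $G_m$,
\begin{equation}\label{eq:cond}
\E\Big[\sum_{w:\,\anc_m(w)=v}g_\alpha(n,w)\,\Big|\,\cF_m\Big]=(n/m)^{\lambda(\alpha)}\big(g_\alpha(m,v)+O(R_\alpha(m,v))\big).
\end{equation}
\item For each seed $S$, the limit $M_\alpha(S,r):=\lim_n\E_S[U_\alpha(n)]$ exists and is an entire function of $r$.
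\item The sequence $(U_\alpha(n))_n$ is bounded in $\cL^2$.
\item $\E\big[\sum_{v\text{ separated}}R_\alpha(m,v)\big]=o(m^{\lambda(\alpha)})$ as $m\to\infty$.
\item If $h\leq j$ and $K_1,\dots,K_h\geq K_*$, then
\[
\E\Big[\prod_{i=1}^h\sum_{u\in[m]}(\deg_{G_m}u+1)^{K_i}\Big]=O\big(m^{p(K_1+\dots+K_h)+2\eta}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We repeatedly use that every homomorphism is an injective homomorphism of a unique quotient graph.

1. Give root $i$ the color $v_i$. The sum in \eqref{eq:cond} equals $N_\alpha(n)$ plus the counts of proper quotients. No move (M1) is possible, so all non-zero states have exponent less than $\lambda(\alpha)$ by Lemma~\ref{L:exp}. In view of Lemma~\ref{L:tri}, it suffices to bound $\psi_0(m)/m$ and each $\psi_\zeta(m)$, $\zeta\neq0$, by $R_\alpha(m,v)$. The first bound holds since $Y_B+1\leq m$. For the second, use the notation of the previous proof. At time $m$, the images of the roots are fixed. A satellite $y$ with $a_y=0$, represented by a $B$-satellite, has at most $Y_B$ possible images. If $a_y\geq1$, it has at most $m$ images, which is offset by the factor $m^{-a_y}$. Thus, compared with $\prod_B(Y_B+1)^{\alpha_B}$, either a factor is missing or a factor $1/m$ is left over.

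2. Take $m=k$ and sum over the injective colorings. By Lemma~\ref{L:tri}, the polynomials $\E_S[U_\alpha(n)]$ converge locally uniformly in $r\in\mathbb C$. For later use, note that the proper quotients do not contribute to the limit.

3. There are finitely many injective colorings at time $k$, so we may fix one. The square of the corresponding sum counts the color-preserving homomorphisms of the disjoint union $F$ of two copies of $\alpha$, and $\lambda(F)=2\lambda(\alpha)$. Moves (M1) alone identify some roots with their copies. This leaves the degrees of all other vertices unchanged, and replaces each affected term $2p^{\deg i}$ by at most $p^{\deg i}$. Together with Lemma~\ref{L:exp}, all non-zero states have exponent less than $2\lambda(\alpha)$, and Lemma~\ref{L:tri} applies.

4. Bound $R_\alpha$ by the sum over the possible minimizers $B$, and expand the products. This leads to states of the pattern $\alpha$ with $H_\alpha$ erased, in which at least one satellite has been deleted. These states, and all states arising from them, have exponent at most $\ell(\alpha)-p^j/2$. Now use Lemma~\ref{L:tri}.1.

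5. Let $F$ consist of $h$ disjoint stars with $K_1,\dots,K_h$ satellites, and sum over all colorings at time $k$. The product expands into counts of states of $F$, all of exponent at most $\ell(F)+\eta$. Again, use Lemma~\ref{L:tri}.1.
\end{proof}

\subsection{A truncated statistic}\label{ss:trunc}
The quantity $U_\alpha(n)$ depends on the genealogy and cannot be read off from the unlabelled graph. We therefore replace separation by a bound on codegrees. For a tuple in $G_n$, put
\[
\hat Y_B:=n^{-p^{|B|}}Y_B,\qquad \Pi_B:=\prod_{i\in B}\hat Y_{\{i\}},\qquad \hat g_\alpha:=n^{-\ell(\alpha)}g_\alpha.
\]
Thus $\hat g_\alpha$ is $g_\alpha$ with each $Y_B$ replaced by $\hat Y_B$, and \eqref{eq:cond} reads
\begin{equation}\label{eq:hat}
\E\Big[n^{-\rho(\alpha)}\sum_{\anc_m(w)=v}\hat g_\alpha(n,w)\,\Big|\,\cF_m\Big]
=m^{-\rho(\alpha)}\Big(\hat g_\alpha(m,v)+O\big(m^{-\ell(\alpha)}R_\alpha(m,v)\big)\Big).
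\end{equation}
Patterns with the same root degrees have the same $\rho$. Hence \eqref{eq:hat} can be applied to linear combinations of such patterns, with $\cF_m$-measurable coefficients.

For $\Lambda\geq1$, we call a tuple \emph{regular} if $\hat Y_B\leq\Lambda\Pi_B$ for all $B$. For a large pattern $\alpha$, let
\[
Z_\alpha^\Lambda(n):=n^{-\rho(\alpha)}\sum_{w\text{ regular}}\hat g_\alpha(n,w).
\]
This is a function of the isomorphism class of $G_n$. Let $U_\alpha^\Lambda(n)$ be the part of the sum which comes from separated tuples.

\begin{lemma}[Late duplications]\label{L:late}
For every $\Lambda\geq1$, we have $\sup_n\E[Z_\alpha^\Lambda(n)]<\infty$.
\end{lemma}

\begin{proof}
Separated tuples are covered by Proposition~\ref{P:mom}.2. For any other tuple $w$, there is a first time $m>k$ at which $v=\anc_m(w)$ has distinct entries. Then there are $x,y\in[j]$ such that $v_y=m$ and $v_x$ is the parent of $m$. We first bound the contribution of all $w$ descending from one such $v$.

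Let $K_i$ be the number of satellites adjacent to root $i$ in $\alpha$, and $K_+:=\sum_iK_i$. Let $\beta$ be the pattern with $H_\beta=H_\alpha$ and with $K_i$ pendant satellites at each root $i$. On regular tuples, $\hat g_\alpha\leq C\hat g_\beta$; in this proof, constants may depend on $\Lambda$. For $h=1,2$, obtain $\beta^h$ from $\beta$ by replacing $h$ pendant satellites at each of $x$ and $y$ by $h$ satellites with neighborhood $\{x,y\}$. Put
\[
b:=m^{p^2-2p}D_x(m,v),\qquad P:=\hat g_\beta-2b\hat g_{\beta^1}+b^2\hat g_{\beta^2}.
\]
If $\hat g_\beta>0$, then $P=\hat g_\beta(1-t)^2$ with $t=b\hat Y_{\{x,y\}}/\Pi_{\{x,y\}}$, and otherwise $P=0$. Since $1\leq4(1-t)^2+2t$ for $t\geq0$, we get
\begin{equation}\label{eq:cheb}
\hat g_\beta\1_{\{\text{regular}\}}\leq4P+2\Lambda b\,\hat g_\beta.
\end{equation}

We apply \eqref{eq:hat} to the right hand side. In the following, all quantities are evaluated at $(m,v)$. Let $\xi$ be the number of mutations at the birth of $m$, and $Y:=Y_{\{x,y\}}$. Then $0\leq D_y-Y\leq1+\xi$, and $t=Y/D_y$ by the choice of $b$. Hence
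\[
P\leq m^{-pK_+}(1+\xi)^2R_\beta.
\]
For the error terms, note that $b^hm^{-\ell(\beta^h)}=m^{-pK_+}D_x^h$ and
\[
D_x^hR_{\beta^h}\leq\frac{Y+1}{D_y+1}\cdot\frac{\prod_i(D_i+1)^{K_i}}{\min\{Y+1,D_1+1,\dots,D_j+1\}}\leq R_\beta.
\]
So, given $\cF_m$, the expected contribution of $v$ is at most
\begin{equation}\label{eq:contr}
Cm^{-pK_+}\Big((1+\xi)^2R_\beta+m^{p^2-2p}D_x\prod_i(D_i+1)^{K_i}\Big).
\end{equation}

Now we sum over $v$. The parent $u$ of $m$ is uniform in $[m-1]$. The variable $\xi$ is independent of $u$ and $\cF_{m-1}$, and each of its moments is bounded in $m$. Both $D_x+1$ and $D_y+1$ are at most $(2+\xi)(\deg_{G_{m-1}}u+1)$, and the other degrees grow by at most one in the last step. Also, $R_\beta$ is at most a sum of $j$ products of powers of the $D_i+1$, each of total degree $K_+-1$. After averaging over $u$, Proposition~\ref{P:mom}.5 bounds the expectation of the sum of \eqref{eq:contr} by
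\[
\frac Cm\,m^{-pK_+}\Big(m^{p(K_+-1)+2\eta}+m^{p^2-2p+p(K_++1)+2\eta}\Big)\leq Cm^{-1-(p-p^2)+2\eta}.
\]
By \eqref{eq:K}, this is summable in $m$.
\end{proof}

\begin{lemma}[Removing the truncation]\label{L:remove}
$\displaystyle\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\E[U_\alpha(n)-U_\alpha^\Lambda(n)]=0$.
\end{lemma}

\begin{proof}
Let $\mathcal B:=\{B:|B|\geq2,\ \alpha_B\geq2\}$. For $h=1,2$, obtain $\alpha^h$ from $\alpha$ as follows: for each $B\in\mathcal B$, replace $h$ of the $B$-satellites by $h$ pendant satellites at each root in $B$. As $K_*\geq2^j$, every root lies in some $B$ with $\alpha_B\geq2$. So every root of $\alpha^1$ has a pendant satellite. For non-empty $B\subset[j]$, let $\alpha^{1,B}$ arise from $\alpha^1$ by merging one pendant satellite from each root in $B$ into a $B$-satellite. All these patterns are large and have the same root degrees as $\alpha$. Moreover,
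\begin{equation}\label{eq:markov}
\hat g_{\alpha^1}\1_{\{\text{not regular}\}}\leq\frac1\Lambda\sum_B\hat g_{\alpha^{1,B}}.
\end{equation}

Fix $m$. For $n\geq m$, every separated tuple of $G_n$ descends from a separated tuple $v$ of $G_m$. If $g_\alpha(m,v)=0$, then by \eqref{eq:cond} the conditional expected contribution of $v$ to $U_\alpha(n)$ is $O(m^{-\lambda(\alpha)}R_\alpha(m,v))$. Otherwise, put
\[
b:=\prod_{B\in\mathcal B}\frac{\hat Y_B(m,v)}{\Pi_B(m,v)},\qquad P:=\hat g_\alpha-2b\hat g_{\alpha^1}+b^2\hat g_{\alpha^2}.
\]
Here, $b\leq b_m$ for a deterministic $b_m<\infty$. The function $P$ is a non-negative monomial times $(X-X')^2$, where $X=\prod_{B\in\mathcal B}\hat Y_B$ and $X'=b\prod_{B\in\mathcal B}\Pi_B$. So $P\geq0$ and $P(m,v)=0$. From $X^2\leq4(X-X')^2+2XX'$ we obtain
\begin{equation}\label{eq:cheb2}
\hat g_\alpha\leq4P+2b_m\hat g_{\alpha^1}.
\end{equation}
At $(m,v)$, we have $D_i\geq Y_B\geq1$ whenever $i\in B$ and $\alpha_B>0$. In particular, the minimum in the definition of $R_{\alpha^h}$ is at least the one in $R_\alpha$. It follows that
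\[
b^hm^{-\ell(\alpha^h)}R_{\alpha^h}=m^{-\ell(\alpha)}R_{\alpha^h}\prod_{B\in\mathcal B}\Big(\frac{Y_B}{\prod_{i\in B}D_i}\Big)^h\leq Cm^{-\ell(\alpha)}R_\alpha.
\]
Applying \eqref{eq:hat} to $P$, and using \eqref{eq:cheb2} and \eqref{eq:markov}, we arrive at
\[
\E[U_\alpha(n)-U_\alpha^\Lambda(n)]\leq Cm^{-\lambda(\alpha)}\E\Big[\sum_{v\text{ separated}}R_\alpha(m,v)\Big]+\frac{2b_m}\Lambda\sum_B\E[U_{\alpha^{1,B}}(n)].
\]
Let $n\to\infty$, then $\Lambda\to\infty$, and then $m\to\infty$, using 2.\ and 4.\ of Proposition~\ref{P:mom}.
\end{proof}

\subsection{Comparing two seeds}
Let $\sigma$ be a signed measure on the isomorphism classes of graphs with $k$ vertices. We write $\sigma(f)=\sum_S\sigma(S)f(S)$ and $M_\alpha(\sigma,r)=\sigma(M_\alpha(\cdot,r))$. Let $\inj(\alpha,S)$ be the number of injective homomorphisms $\alpha\to S$, and set
\[
V_j:=\{\sigma:\ \sigma(1)=0\text{ and }\sigma(\inj(\alpha,\cdot))=0\text{ for all patterns $\alpha$ with fewer than $j$ roots}\}.
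\]
Then $V_1\supset V_2\supset\dots\supset V_{k+1}$, and $V_1$ consists of all $\sigma$ of total mass zero. Also $V_{k+1}=\{0\}$. Indeed, the matrix $\inj(H,S)$, indexed by the classes of graphs with $k$ vertices ordered by their numbers of edges, is triangular with positive diagonal.

The \emph{type} of an $i$-tuple $v$ in a graph consists of the graph induced on $v$, viewed as a graph on $[i]$, and of the numbers $z_B$, $\emptyset\neq B\subset[i]$. Here, $z_B$ counts the vertices outside $v$ whose neighbors in $v$ are exactly $(v_h)_{h\in B}$. Both $g_\alpha$ and regularity are functions of the type and of $n$.

\begin{lemma}[Types]\label{L:type}\
\begin{enumerate}
\item If $\sigma\in V_j$ and $1\leq i<j$, then $\sigma$ annihilates $S\mapsto\sum_vf(\text{type of }v\text{ in }S)$ for every function $f$, where the sum is over $i$-tuples.
\item Let $I\subset[k]$. Sum a function of the type over all $j$-tuples of $G_n$ whose set of ancestors in $[k]$ is $I$. The law of this sum depends on $(S,I)$ only through the type of $I$ in $S$, for any ordering of $I$.
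\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\alpha$ have $i$ roots. The number of injective homomorphisms $\alpha\to S$ extending $v$ is the indicator that the induced graph contains $H_\alpha$, times a polynomial in $z$ with leading part $\prod_B(\sum_{B'\supset B}z_{B'})^{\alpha_B}$. The indicators span all functions of the induced graph, and the polynomials span all polynomials. So their products span all functions on the finite set of types.

2. If two pairs $(S,I)$ have the same type, we can relabel so that the sets $I$ coincide and the seeds agree on all pairs of vertices meeting $I$. Run both processes with the same parents and the same coin tosses. By induction, the graphs agree on all pairs containing a vertex with ancestor in $I$. These pairs determine the sum.
\end{proof}

\begin{proposition}[A necessary condition for forgetting]\label{P:nec}
Let $r\in[0,k]$, $d(\mu,\nu)=0$ and $\sigma:=\mu-\nu\in V_j$. Then $M_\alpha(\sigma,r)=0$ for every large pattern $\alpha$ with $j$ roots.
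\end{proposition}

\begin{proof}
Fix $\Lambda$, and write $Z_\alpha^\Lambda(n)=\sum_IZ_I(n)$ according to the set $I\subset[k]$ of ancestors of the tuple. By Lemma~\ref{L:late}, there is a subsequence along which $(Z_I(n))_I$ converges in law for every seed $S$ on $[k]$. The limits $(Z_I)_I$ are integrable by Fatou's lemma. Since $d(\mu,\nu)=0$, the sum $\sum_IZ_I$ has the same law under $\mu$ and $\nu$. Hence
\[
\sum_S\sigma(S)\sum_I\E_S[Z_I]=0.
\]
By Lemma~\ref{L:type}, the terms with $|I|<j$ cancel. The terms with $|I|=j$ make up $U_\alpha^\Lambda(n)$, which is uniformly integrable by Proposition~\ref{P:mom}.3. So $\sum_S\sigma(S)\E_S[U_\alpha^\Lambda(n)]\to0$ along the subsequence. Now let $\Lambda\to\infty$ and use Lemma~\ref{L:remove}.
\end{proof}

\subsection{Large patterns separate seeds}\label{ss:alg}
In this subsection, $r=0$. Our goal is the following statement.

\begin{proposition}[Separation]\label{P:sep}
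If $\sigma\in V_j\setminus V_{j+1}$, there is a large pattern $\alpha$ with $j$ roots such that $M_\alpha(\sigma,0)\neq0$.
\end{proposition}

We first extract from \eqref{eq:rec} a closed system indexed by a lattice. For a pattern $\alpha$ with $j$ roots, let $f_\alpha(n)$ be the sum of $\sum_S\sigma(S)\E_S[N_\alpha(n)]$ over all injective colorings at time $k$. Then $f_\alpha(k)=\sigma(\inj(\alpha,\cdot))$ and
\begin{equation}\label{eq:f}
f_\alpha(n+1)=\Big(1+\frac{\lambda(\alpha)}n\Big)f_\alpha(n)+\frac1n\sum_{(x,y)}\kappa_\alpha(x,y)f_{\alpha/xy}(n),
\end{equation}
where the sum is over ordered pairs of distinct vertices which are not both roots. For large $\alpha$, we have $M_\alpha(\sigma,0)=\lim_nn^{-\lambda(\alpha)}f_\alpha(n)$. Call $\alpha$ \emph{active} if $f_\alpha$ is not identically zero. Active patterns exist since $\sigma\notin V_{j+1}$.

The \emph{root sets} of $\alpha$ are the neighborhoods of the roots in $H_\alpha$, taken open if $q=0$ and closed if $q>0$. Let $\cD_\alpha$ be the family of all subsets of root sets and of sets $B$ with $\alpha_B>0$. If $\kappa_\alpha(x,y)>0$, then
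\begin{equation}\label{eq:mono}
H_{\alpha/xy}\supset H_\alpha\qquad\text{and}\qquad\cD_{\alpha/xy}\supset\cD_\alpha.
\end{equation}
Indeed, merging two satellites unites their neighborhoods. After merging a $B$-satellite with a root $i$, the root set of $i$ contains $B$, because $i\in B$ is only possible if $q>0$.

Choose a pair $(H,\cD)$ which is maximal under inclusion among the pairs $(H_\alpha,\cD_\alpha)$ of active patterns. Let $\mathcal A$ be the set of all patterns with this pair. By \eqref{eq:f} and \eqref{eq:mono}, some $\alpha\in\mathcal A$ has $f_\alpha(k)\neq0$. This pattern has no isolated root. Otherwise, $\inj(\alpha,\cdot)$ would be a constant multiple of the count of $\alpha$ without this root, which $\sigma\in V_j$ annihilates. Therefore, the maximal members $B_1,\dots,B_s$ of $\cD$ satisfy
\begin{equation}\label{eq:cover}
B_1\cup\dots\cup B_s=[j].
\end{equation}

Call a satellite \emph{minor} if its neighborhood is none of $B_1,\dots,B_s$. Take an active pattern in $\mathcal A$ with as few minor satellites as possible. For $K=(K_1,\dots,K_s)$, let $\alpha(K)$ consist of $H$, these minor satellites, and $K_t$ satellites with neighborhood $B_t$ for each $t$. Let $K_t^0:=0$ if $B_t$ is a root set, and $K_t^0:=1$ otherwise. Then $\alpha(K)\in\mathcal A$ if and only if $K\geq K^0$ coordinatewise. We abbreviate $f_K=f_{\alpha(K)}$, $\lambda_K=\lambda(\alpha(K))$ and $\omega_t=p^{|B_t|}$. Writing $\deg_i(K)$ for the degree of root $i$,
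\[
\deg_i(K)=\deg_i(0)+\sum_{t:\,i\in B_t}K_t,\qquad
\rho_K:=\sum_ip^{\deg_i(K)},\qquad
\lambda_K=\text{const}+\omega\cdot K+\rho_K.
\]

Consider the terms of \eqref{eq:f} for $\alpha(K)$ with $K\geq K^0$. A merger involving a minor satellite leaves $\mathcal A$ or lowers the number of minor satellites. A merger of a $B_t$- with a $B_{t'}$-satellite, $t\neq t'$, leaves $\mathcal A$, and so does a merger which changes $H$. In all these cases, the result is inactive. What remains are mergers of two $B_t$-satellites, and mergers of a $B_t$-satellite with a root whose root set is $B_t$. Both lead to $\alpha(K-e_t)$, where $e_t$ is the $t$th unit vector. Hence
\begin{equation}\label{eq:lattice}
\begin{aligned}
f_K(n+1)&=\Big(1+\frac{\lambda_K}n\Big)f_K(n)+\frac1n\sum_{t:\,K_t>K_t^0}A_t(K)f_{K-e_t}(n),\\
A_t(K)&=K_t\Big(\omega_t(K_t-1)+b_t+\sum_ic_{t,i}\,p^{\deg_i(K)}\Big),
\end{aligned}
\end{equation}
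with constants $b_t,c_{t,i}\geq0$, where $b_t>0$ if $K_t^0=0$. Some $\alpha(K)$ is active, and patterns with more than $k$ vertices do not embed in a seed. So the set
\[
\mathcal S:=\{\beta\geq K^0:f_\beta(k)\neq0\}
\]
is non-empty and finite. For $K^0\leq\beta\leq K$, define
\[
w_K(\beta):=\sum_{\text{paths}}\ \prod_{\text{steps }K'\to K'+e_t}\frac{A_t(K'+e_t)}{\lambda_K-\lambda_{K'}},
\]
where the sum is over increasing lattice paths from $\beta$ to $K$, provided the denominators are positive. In particular, $w_K(K)=1$.

\begin{lemma}[One starting point dominates]\label{L:path}
There are $\beta^*\in\mathcal S$ and a sequence $K=K(N)$ with $\min_tK_t\to\infty$ such that the following holds. For large $N$, we have $\lambda_{K'}<\lambda_K$ whenever $K^0\leq K'\leq K$ and $K'\neq K$. Moreover, $w_K(\beta)/w_K(\beta^*)\to0$ for all $\beta\in\mathcal S\setminus\{\beta^*\}$.
\end{lemma}

\begin{proof}
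For a small $\varepsilon>0$, chosen in Step~3, let $\delta_1:=0$, $\delta_t:=\varepsilon^{s+1-t}$ for $2\leq t\leq s$, and $K_t:=\lceil N^{1-\delta_t}\rceil$.

\medskip\noindent
\emph{Step 1: A random path.} Let $\Delta:=\sum_t(K_t-K'_t)\geq1$. By \eqref{eq:cover}, $\rho_{K'}\leq jp^{K_s/2}$ if $\Delta\leq K_s/2$, and $\rho_{K'}\leq j$ in any case. So $\rho_{K'}/\Delta\to0$ uniformly in $K'$. Since $\lambda_K-\lambda_{K'}=\omega\cdot(K-K')-(\rho_{K'}-\rho_K)$, the first claim follows, and
\[
\frac1{\lambda_K-\lambda_{K'}}=\frac{1+\chi(K')}{\omega\cdot(K-K')},\qquad0\leq\chi(K')\leq C\rho_{K'}/\Delta.
\]
For $K'_t>K_t^0$, we also write $A_t(K')=\bar A_t(K'_t)(1+\theta_t(K'))$, where
\[
\bar A_t(z):=z(\omega_t(z-1)+b_t)>0,\qquad
\theta_t(K'):=\frac{\sum_ic_{t,i}\,p^{\deg_i(K')}}{\omega_t(K'_t-1)+b_t}\leq\frac{C\rho_{K'}}{K'_t}.
\]

Fix $\beta\in\mathcal S$. For each $t$, take $K_t-\beta_t$ independent exponential clocks of rate $\omega_t$, each ringing once. Let $X(\tau)$ start at $\beta$ and move by $e_t$ whenever a clock of kind $t$ rings. From $K'$, the next step is $e_t$ with probability $\omega_t(K_t-K'_t)/(\omega\cdot(K-K'))$. Consequently,
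\begin{equation}\label{eq:w}
w_K(\beta)=\E[\Phi\Psi]\cdot\prod_{t=1}^s\frac{\prod_{z=\beta_t+1}^{K_t}\bar A_t(z)}{\omega_t^{K_t-\beta_t}(K_t-\beta_t)!},
\end{equation}
where $\Phi$ and $\Psi$ are the products of the factors $1+\theta$ and $1+\chi$ along the path of $X$. Up to factors bounded away from $0$ and $\infty$, the last product in \eqref{eq:w} equals $W_N\prod_tK_t^{\beta_t}$, with $W_N>0$ not depending on $\beta$. Summing harmonic series, we see that $1\leq\Phi\Psi\leq N^C$ on every path.

\medskip\noindent
\emph{Step 2: The expectation.} For $1\leq t\leq u<s$, put
\[
\gamma_{t,u}(\beta):=\frac1{\omega_t}\sum_{i\notin B_1\cup\dots\cup B_u}c_{t,i}\,p^{\deg_i(\beta)},\qquad
\phi(\beta):=\sum_{u=1}^{s-1}(\delta_{u+1}-\delta_u)\sum_{t\leq u}\gamma_{t,u}(\beta).
\]
We claim that
\begin{equation}\label{eq:phi}
\E[\Phi\Psi]=N^{\phi(\beta)+o(1)}.
\end{equation}
Let $L:=(\log N)^2$ and $\tau_t:=L/K_t$, so that $\tau_1<\dots<\tau_s=o(1)$. Let $\mathcal E$ be the event that
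\[
K_t\tau/C\leq X_t(\tau)\leq CK_t\tau\qquad\text{for all $t$ and all }\tau\in[\tau_t,1].
\]
The variable $X_t(\tau)-\beta_t$ is binomial. By Chernoff's bound at the times $2^i\tau_t$ and monotonicity, $\mathcal E$ fails with probability at most $e^{-L/C}$ for suitable $C$. So its complement is negligible in \eqref{eq:phi}.

On $\mathcal E$, we argue as follows. After time $\tau_s$, all roots have degree at least $L/C$, so these $O(N)$ steps contribute $o(1)$ to $\log(\Phi\Psi)$. Before time $\tau_s$, there are $o(N)$ steps, all with $\Delta\geq N/2$. Hence $\log\Psi=o(1)$. The steps of kind $t$ before time $\tau_t$ contribute $O(\log L)$ to $\log\Phi$.

It remains to consider the steps of kind $t\leq u$ during $(\tau_u,\tau_{u+1}]$, for $u<s$. In this interval, the roots in $B_1\cup\dots\cup B_u$ have degree at least $L/C$, and every other root $i$ has degree at least $\deg_i(\beta)$. If $z$ is the new value of $X_t$, then $z\geq L/C$ and
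\begin{equation}\label{eq:theta}
\log(1+\theta_t)\leq\frac{\gamma_{t,u}(\beta)+o(1)}z.
\end{equation}
For fixed $t$ and $u$, the sum of $1/z$ over these steps is $(\delta_{u+1}-\delta_u)\log N+O(1)$. This gives the upper bound in \eqref{eq:phi}.

For the lower bound, intersect $\mathcal E$ with the event that, for each $t$, no clock of kind $t$ rings before time $1/K_t$. The latter has probability at least $e^{-s}$. During $(\tau_u,1/K_{u+1})$, the coordinates $u+1,\dots,s$ then still have their initial values, so \eqref{eq:theta} holds with equality. Passing to this shorter interval changes the sum of $1/z$ by $O(\log L)$. This proves \eqref{eq:phi}.

\medskip\noindent
\emph{Step 3: Comparison of exponents.} We have shown that $w_K(\beta)=W_NN^{\Xi(\beta)+o(1)}$ with
\[
\Xi(\beta):=|\beta|-\sum_t\delta_t\beta_t+\phi(\beta),\qquad|\beta|:=\sum_t\beta_t.
\]
Among the elements of $\mathcal S$ with maximal $|\beta|$, let $\beta^*$ minimize $\beta_s$, then $\beta_{s-1}$, and so on. In the next two bounds, $C$ does not depend on $\varepsilon$. If $|\beta|<|\beta^*|$, then $\Xi(\beta)-\Xi(\beta^*)\leq-1+C\varepsilon$. If $|\beta|=|\beta^*|$ and $\beta\neq\beta^*$, let $h$ be the largest index at which they differ. Then $h\geq2$ and $\beta_h>\beta_h^*$. The function $\gamma_{t,u}$ is non-increasing and depends only on the coordinates $u+1,\dots,s$. So $\gamma_{t,u}(\beta)\leq\gamma_{t,u}(\beta^*)$ for $u\geq h-1$, and
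\[
\Xi(\beta)-\Xi(\beta^*)\leq-\delta_h+C\delta_{h-1}\leq-\delta_h(1-C\varepsilon).
\]
For small $\varepsilon$, both bounds are negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sep}]
Take $K=K(N)$ from Lemma~\ref{L:path}. For large $N$, the pattern $\alpha(K)$ is large by \eqref{eq:cover}, and $\sum_{\beta\in\mathcal S}w_K(\beta)f_\beta(k)\neq0$. Splitting paths at their first step gives
\[
(\lambda_K-\lambda_\beta)w_K(\beta)=\sum_{t:\,\beta_t<K_t}A_t(\beta+e_t)w_K(\beta+e_t).
\]
Hence, by \eqref{eq:lattice}, the sum $\sum_{K^0\leq\beta\leq K}w_K(\beta)f_\beta(n)$ is multiplied by $1+\lambda_K/n$ in step $n$. For $\beta\neq K$, we have $f_\beta(n)=o(n^{\lambda_K})$ as in Lemma~\ref{L:tri}.1. Therefore
\[
M_{\alpha(K)}(\sigma,0)=\frac{\Gamma(k)}{\Gamma(k+\lambda_K)}\sum_{\beta\in\mathcal S}w_K(\beta)f_\beta(k)\neq0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
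Let $1\leq j\leq k$, $r\in[0,k]$, and let $\alpha$ be a large pattern with $j$ roots. By Lemma~\ref{L:type}, $M_\alpha(\cdot,r)$ vanishes on $V_{j+1}$, so it is a linear functional on $V_j/V_{j+1}$. Let $\sigma_1,\dots,\sigma_h\in V_j$ represent a basis of this quotient. By Proposition~\ref{P:sep}, there are large patterns $\alpha_1,\dots,\alpha_h$ such that
\[
r\mapsto\det\big(M_{\alpha_i}(\sigma_{i'},r)\big)_{1\leq i,i'\leq h}
\]
does not vanish at $r=0$; for $h=0$, the determinant is $1$. This function is entire by Proposition~\ref{P:mom}.2, so it has finitely many zeros in $[0,k]$. Let $\mathcal R$ be the union of these zeros over $j=1,\dots,k$.

Now let $r\in[0,k]\setminus\mathcal R$, $d(\mu,\nu)=0$ and $\sigma=\mu-\nu$. If $\sigma\in V_j$, then $M_{\alpha_i}(\sigma,r)=0$ for all $i$ by Proposition~\ref{P:nec}, and thus $\sigma\in V_{j+1}$. Starting from $\sigma\in V_1$, we arrive at $\sigma\in V_{k+1}=\{0\}$.

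Finally, $d(\mu,\nu)$ is the value at $\mu-\nu$ of a seminorm on $V_1$, since it is a limit of seminorms. Every element of $V_1$ is a multiple of a difference of two distributions, so we have shown that this seminorm is a norm. As $V_1$ has finite dimension, it is equivalent to the total variation norm. \qed

\section{Proof of Theorem 2}\label{S4}
1. The relation $\preceq$ is preserved in induced subgraphs. Moreover, $v\preceq u\preceq w$ implies $v\preceq w$ for distinct $v,u,w$. This is clear for $q\in\{0,1\}$. For $0<q<1$, let $x\in\cN(v)$. If $x\neq u$, then $x\in\cN(u)\subset\cN[w]$. If $x=u$, then $v\in\cN(u)\subset\cN[w]$, so $w\in\cN(v)\subset\cN[u]$, and again $x\in\cN[w]$.

We prove uniqueness of the reduction of $G$ by induction on its size. Let $v\preceq u$ and $v'\preceq u'$ with $v\neq v'$. If $u=v'$ and $u'=v$, exchanging $v$ and $v'$ is an automorphism, so $G-v$ and $G-v'$ are isomorphic. Otherwise, transitivity shows that $v$ is removable in $G-v'$ and that $v'$ is removable in $G-v$. In both cases, $G-v$ and $G-v'$ have the same reduction by the induction hypothesis.

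Let $r=0$. Each vertex is removable at its birth, so $G_n$ has the same reduction as its seed. Different reductions therefore imply $d(S,T)=1$. Conversely, assume that the reductions are isomorphic. Glue $S$ and $T$ along them, adding no other edges, and call the result $W$. The vertices of $W$ outside $S$ can be removed in the same order as in $T$, since their neighborhoods are as in $T$, while the other neighborhoods can only be larger. Reversing this order, the process started from $S$ reaches $W$ with positive probability. The same holds for $T$. So the total variation distance at time $|W|$ is less than $1$, and hence $d(S,T)<1$.

\medskip\noindent
2. For $0<r<k$, every non-empty set of vertices is the neighborhood of the next vertex with positive probability. Let $W$ consist of disjoint copies of $S$ and $T$ together with all edges between them. It is reached with positive probability from both seeds, and we conclude as in 1. \qed

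\end{document}
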